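\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}

\title{A short proof that the Wang--Landau histogram\\ becomes flat in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wang--Landau algorithm lowers its step size each time the histogram of its
visits is nearly flat. Jacob and Ryder showed that this happens in finite time
for one update of the penalties, and may never happen for another. We derive
their results from one elementary inequality for the penalty of the bin that the
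chain currently occupies. The proof is the same for any number of bins, and uses
no coupling, irreducibility or ergodic theorem. It also removes the requirement
that the desired frequencies be rational, and shows that the waiting time has an
exponential tail.
\end{abstract}

\noindent\textit{MSC.} Primary 65C05, 60J22; secondary 60J05.\\
\textit{Keywords.} Wang--Landau algorithm, flat histogram, adaptive Monte Carlo,
drift inequality.

\section{Introduction and notation}

Let $\pi$ be a probability density on a measure space $(\X,\Sigma,\mu)$, from
which we would like to sample. The space is divided into $d\ge2$ disjoint
measurable bins $\X_1,\dots,\X_d$, and $J(x)$ is the index of the bin containing
$x$. The algorithm of \citet{WL} tries to make a chain $(X_t)$ spend a prescribed
fraction $\phi_i>0$ of its time in $\X_i$, where $\sum_i\phi_i=1$. To this end it
maintains a vector of penalties $\theta\in(0,\infty)^d$ and targets the density
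$\pi_\theta(x)\propto\pi(x)/\theta(J(x))$.

Let $Q(x,y)$ be a proposal density. We allow $\int Q(x,y)\,\mu(dy)\le1$, any
missing mass being counted as a rejection. A proposed move from $x$ to $y$ is
accepted with probability
\[
\rho_\theta(x,y)=1\wedge\Bigl(R(x,y)\,\frac{\theta(J(x))}{\theta(J(y))}\Bigr),
\qquad\text{where}\quad
R(x,y)=\frac{\pi(y)Q(y,x)}{\pi(x)Q(x,y)}.
\]
The resulting Metropolis--Hastings kernel $K_\theta$ acts on a bounded function
$h$ by
\begin{equation}\label{kernel}
K_\theta h(x)-h(x)=\int_\X Q(x,y)\,\rho_\theta(x,y)\,\bigl[h(y)-h(x)\bigr]\,\mu(dy).
\end{equation}

After each move the penalties are updated, with a step size that is lowered only
when the observed frequencies are close to $\phi$. One therefore needs to know
that this ``flat histogram'' criterion will be met. \citet{AL} established this
for one version of the algorithm, and \citet{JR} showed that the answer depends
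on the update. The main theorem of the latter paper says that, for two bins, the
log-ratio of the penalties is $o(t)$ in $L_1$. It is proved by coupling the
increments with a two-state Markov chain and bounding the lengths of excursions.
More bins are handled by a second argument, which goes through the irreducibility
of $(X_t,\theta_t)$ and requires $\phi\in\mathbb{Q}^d$.

Our proof follows a single number, the penalty $\theta_t(J(X_t))$ of the occupied
bin. A small power of this number has bounded expectation, by a direct estimate
of (\ref{kernel}). This controls all the other penalties, because a penalty can
rise only while its bin is occupied.

Several ingredients have precedents. Negative powers of the target density are
classical drift functions for Metropolis kernels [\citet{RT}]. Returns to the bin
of smallest penalty are the basis of the stability proof of \citet{FJKLS}, for
deterministic vanishing step sizes. For a constant step size, Lyapunov arguments
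were given by \citet{ZB} and by \citet{DA}, in models where the next bin is drawn
exactly from the penalized distribution. The second of these papers bounds an
exponential moment of the largest excess of visits and then uses the fact that
the excesses sum to zero, as we also do. Under exact sampling a heavily penalized
bin is unlikely to be drawn, whatever the current state. This fails for
$K_\theta$, which may stay in such a bin, and that is why we work with the
occupied bin. See also \citet{JLZ} for a related model in continuous time.

Section~\ref{updates} describes the two updates and isolates the property of them
that we need. Section~\ref{proof} contains the main theorem and its proof.
Section~\ref{failure} deduces that the second update can miss the criterion
forever, Section~\ref{toy} gives an example, and Section~\ref{discussion}
comments on the argument.

\section{Wang--Landau algorithms: Updates and schedules}\label{updates}

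\subsection{Two updates and the flat histogram criterion}

Fix $X_0$ and $\theta_0$. At time $t\ge1$, given the past, $X_t$ is drawn from
$K_{\theta_{t-1}}(X_{t-1},\cdot)$. The penalties are then changed according to
\begin{equation}\label{first}
\log\theta_t(i)=\log\theta_{t-1}(i)+\gamma_t\bigl(\Ind_{\X_i}(X_t)-\phi_i\bigr)
\end{equation}
or according to
\begin{equation}\label{second}
\log\theta_t(i)=\log\theta_{t-1}(i)
+\log\bigl[1+\gamma_t\bigl(\Ind_{\X_i}(X_t)-\phi_i\bigr)\bigr].
\end{equation}
The step size $\gamma_t$ may depend on $X_0,\dots,X_t$, and lies in
$(0,\bar\gamma]$ for some constant $\bar\gamma$. For update (\ref{second}) we
suppose $\bar\gamma\max_i\phi_i<1$, so that the logarithm is defined.

Write $\nu_t(i)=\sum_{s=1}^t\Ind_{\X_i}(X_s)$. Given a threshold $c>0$, the flat
histogram criterion (FH) holds at time $t\ge1$ if
\[
\max_i\,\bigl|\nu_t(i)/t-\phi_i\bigr|<c.
\]
Let $T$ be the first such time. The flat histogram algorithm runs in stages, each
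with a constant step size. When FH is met, the counts and the clock in the
criterion are reset, and a new stage starts with a smaller step size. The
question is thus whether $T<\infty$ when $\gamma_t\equiv\gamma$.

\subsection{A property shared by the updates}

The kernel $K_{\theta_t}$ depends on the penalties only through
\[
Z_t^{(i,j)}=\log\frac{\theta_t(i)}{\theta_t(j)},
\qquad\text{and we set}\quad
\|Z_t\|=\max_{i,j}\bigl|Z_t^{(i,j)}\bigr|.
\]
From now on we rescale $\theta_t$, for every $t\ge0$, so that
$\prod_i\theta_t(i)=1$. This changes neither $(X_t)$ nor $(Z_t)$. The numbers
$\log\theta_t(i)$ then sum to zero, so
\begin{equation}\label{norm}
\min_i\theta_t(i)\le1
\qquad\text{and}\qquad
\max_i|\log\theta_t(i)|\le\|Z_t\|\le d\,\max_i\log\theta_t(i).
\end{equation}

The property we need is that only the visited bin can have its penalty raised,
and by a bounded factor: for some constant $g>0$, and all $t\ge1$ and $i$,
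\begin{equation}\label{growth}
\theta_t(i)\le\theta_{t-1}(i)\exp\bigl(g\,\Ind_{\X_i}(X_t)\bigr).
\end{equation}
Update (\ref{first}) preserves the product of the penalties, so it satisfies
(\ref{growth}) for every $d$, with $g=\bar\gamma$.

For $d=2$, write $Z_t=Z_t^{(1,2)}$, so that $\theta_t=(e^{Z_t/2},e^{-Z_t/2})$.
Under update (\ref{second}) with step size $\gamma$, a visit to $\X_1$ adds $a$
to $Z_t$ and a visit to $\X_2$ subtracts $b$, where
\begin{equation}\label{ab}
a=2\artanh(\gamma\phi_2)>0,\qquad b=2\artanh(\gamma\phi_1)>0.
\end{equation}
Hence (\ref{growth}) holds here too, with $g=\artanh(\bar\gamma\max_i\phi_i)$.

\section{Proof when $d\ge2$}\label{proof}

We work throughout under the assumptions of \citet{JR}, leaving out the
compactness of $\X$ and the rationality of $\phi$.

\begin{assumption}\label{bins}
Every bin satisfies $\mu(\X_i)>0$.
\end{assumption}

\begin{assumption}\label{proposal}
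There is $q_{\min}>0$ such that $Q(x,y)\ge q_{\min}$ for all $x,y$.
\end{assumption}

\begin{assumption}\label{ratio}
There are $m,M\in(0,\infty)$ such that $m\le R(x,y)\le M$ for all $x,y$.
\end{assumption}

Since $R(x,x)=1$, we have $m\le1\le M$. Also $q_{\min}\mu(\X)\le1$. Therefore the
constants
\[
\epsilon=m\,q_{\min}\min_i\mu(\X_i),
\qquad
\lambda=\frac{\epsilon}{2(M+g)}
\]
both lie in $(0,1]$.

\begin{theorem}\label{main}
Suppose that the penalties satisfy (\ref{growth}), as they do for update
(\ref{first}) with any $d$ and for update (\ref{second}) with $d=2$. Put
$C=6e^{\lambda\|Z_0\|}$. Then for all $t\ge0$,
\begin{equation}\label{bound}
\E\exp\bigl(\lambda\|Z_t\|/d\bigr)\le C(t+1).
\end{equation}
In particular $Z_t/t\to0$ in $L_1$ and almost surely.
\end{theorem}

\begin{corollary}\label{flat}
Use update (\ref{first}) with a constant step size $\gamma$. Then
$\nu_t(i)/t\to\phi_i$ in $L_1$ and almost surely, and for all $c>0$ and $t\ge1$,
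\[
\Prob(T>t)\le\Prob(\text{FH fails at time }t)
\le6(t+1)\exp\bigl(2\lambda\|Z_0\|-\lambda\gamma ct/d\bigr).
\]
Hence $\E[T]<\infty$, and almost surely every stage of the flat histogram
algorithm ends.
\end{corollary}

\subsection{Behavior of the occupied bin over one step}

A move that multiplies the penalty by $r>1$ is accepted with probability at most
$M/r$, whereas the least penalized bin is reached with probability at least
$\epsilon$. The following lemma combines these two facts.

\begin{lemma}\label{drift}
Suppose $\min_i\theta(i)\le1$, and let $h(x)=\theta(J(x))^\lambda$. Then for all
$x$,
\[
K_\theta h(x)\le(1-\epsilon+M\lambda)\,h(x)+\epsilon.
\]
\end{lemma}

\begin{proof}
Split the integral in (\ref{kernel}) according to the value of
$r=\theta(J(y))/\theta(J(x))$.

Where $r>1$, we have $\rho_\theta(x,y)\le M/r$, and concavity of
$r\mapsto r^\lambda$ gives
\[
h(y)-h(x)=(r^\lambda-1)\,h(x)\le\lambda r\,h(x).
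\]
This region contributes at most $M\lambda h(x)$.

Where $r\le1$, the integrand is nonpositive and $\rho_\theta(x,y)\ge m$. This
region contains a bin $\X_k$ of smallest penalty. Keeping only that bin, we see
that the region contributes at most
$\epsilon\,[\theta(k)^\lambda-h(x)]\le\epsilon\,[1-h(x)]$.
\end{proof}

\subsection{Conclusion: Proofs of the theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W_t=\theta_t(J(X_t))^\lambda$. By (\ref{growth}),
$W_t\le e^{\lambda g}\,\theta_{t-1}(J(X_t))^\lambda$. Conditioning on the past
and applying Lemma~\ref{drift} to $\theta_{t-1}$, we get
\[
\E[W_t]\le e^{\lambda g}\bigl\{(1-\epsilon+M\lambda)\,\E[W_{t-1}]+\epsilon\bigr\}
\le(1-\epsilon/3)\,\E[W_{t-1}]+2\epsilon.
\]
The second inequality holds because
$e^{\lambda g}(1-\epsilon+M\lambda)\le e^{\lambda(g+M)-\epsilon}
=e^{-\epsilon/2}\le1-\epsilon/3$ and $e^{\lambda g}\le e^{1/2}\le2$. Since
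$W_0\le C$ and $C\ge6$, induction gives $\E[W_t]\le C$ for all $t$.

By (\ref{growth}) again, a penalty does not increase between visits to its bin.
So $\theta_t(i)^\lambda\le W_s$ if $s$ is the last visit to $\X_i$ among the times
$1,\dots,t$, and $\theta_t(i)^\lambda\le\theta_0(i)^\lambda\le C$ if there is no
such visit. With (\ref{norm}), this shows that on every trajectory
\begin{equation}\label{path}
\exp\bigl(\lambda\|Z_t\|/d\bigr)\le\max_i\theta_t(i)^\lambda
\le C+\sum_{s=1}^tW_s.
\end{equation}
Taking expectations proves (\ref{bound}).

Jensen's inequality now gives $\E\|Z_t\|\le(d/\lambda)\log(C(t+1))=o(t)$. By
Markov's inequality, $\|Z_t\|$ exceeds $(3d/\lambda)\log(t+1)$ with probability
at most $C(t+1)^{-2}$. The Borel--Cantelli lemma yields $\|Z_t\|=O(\log t)$
almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
Summing (\ref{first}) over time and using (\ref{norm}),
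\[
\gamma\,|\nu_t(i)-t\phi_i|=|\log\theta_t(i)-\log\theta_0(i)|\le\|Z_t\|+\|Z_0\|.
\]
The convergence of the frequencies follows from Theorem~\ref{main}. If FH fails
at time $t$, then $\|Z_t\|\ge\gamma ct-\|Z_0\|$, and Markov's inequality applied
to (\ref{bound}) gives the stated estimate. It is summable in $t$, so
$\E[T]<\infty$. Finally, $X_0$, $\theta_0$, $\gamma$ and $c$ were arbitrary. The
result therefore applies to each stage in turn, conditionally on the past at the
start of that stage.
\end{proof}

\section{Failure of the second update when $d=2$}\label{failure}

Take $d=2$ and update (\ref{second}) with a constant step size $\gamma$. With
$a$ and $b$ as in (\ref{ab}), define
\[
\tilde\gamma=\frac{a+b}{2},\qquad
\tilde\phi=\Bigl(\frac{b}{a+b},\frac{a}{a+b}\Bigr).
\]
Update (\ref{first}) with parameters $(\tilde\gamma,\tilde\phi)$ changes $Z_t$ by
$2\tilde\gamma\tilde\phi_2=a$ or by $-2\tilde\gamma\tilde\phi_1=-b$, so it
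generates exactly the same process. Corollary~\ref{flat} therefore gives
$\nu_t/t\to\tilde\phi$ in $L_1$ and almost surely. As $\artanh(u)/u$ is strictly
increasing on $(0,1)$, we have $\tilde\phi=\phi$ if and only if
$\phi=(1/2,1/2)$. In that case Corollary~\ref{flat} also gives $\E[T]<\infty$. In
all other cases we obtain the negative conclusion of \citet{JR}.

\begin{corollary}\label{never}
In this setting, if $0<c<|\tilde\phi_1-\phi_1|$, then $\Prob(T=\infty)>0$.
\end{corollary}

\begin{proof}
Label the bins so that $\delta=\tilde\phi_1-\phi_1-c>0$, and note that
\[
Z_t-Z_0=(a+b)\bigl(\nu_t(1)-t\tilde\phi_1\bigr).
\]
Let $A_n$ be the event that $\nu_t(1)=\lceil t\tilde\phi_1\rceil$ for all
$t\le n$. It prescribes the first $n$ bins visited, and has positive probability
because $K_\theta(x,\X_i)>0$ for all $\theta$, $x$ and $i$. On $A_n$ we have
$T>n$ and $|Z_n|\le|Z_0|+a+b$.

If FH holds at time $t$, then $|Z_t|\ge(a+b)\delta t-|Z_0|$. Apply
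Theorem~\ref{main} to the process started at time $n$, followed by Markov's
inequality. This gives
\[
\Prob(T<\infty\mid A_n)\le C'\sum_{t>n}(t+1)\,e^{-\lambda(a+b)\delta t/2},
\]
where $C'$ does not depend on $n$. The right-hand side is less than $1$ for large
$n$.
\end{proof}

\section{Illustration on a toy example}\label{toy}

\citet{JR} simulate a standard normal target restricted to $[-10,10]$, split into
two bins at $0$. They use a Gaussian random walk proposal, $\gamma=1$ and
$\phi=(3/4,1/4)$. Assumptions~\ref{bins}--\ref{ratio} hold, so with update
(\ref{first}) the time $T$ has an exponential tail for every $c>0$. With update
(\ref{second}) we have $a=\log(5/3)$ and $b=\log7$, and the frequency of the
first bin tends to
\[
\tilde\phi_1=\frac{\log7}{\log(35/3)}\approx0.792,
\]
in agreement with the value they report. By Corollary~\ref{never}, for any
threshold $c\le0.04$ there is a positive probability that the first stage never
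ends.

\section{Discussion}\label{discussion}

Theorem~\ref{main} with $d=2$ contains Theorem~1 of \citet{JR}, for both updates.
Corollary~\ref{flat} contains their conclusions about update (\ref{first}) for
every $d$. Since only (\ref{growth}) is used, Theorem~\ref{main} holds along the
whole flat histogram algorithm, with its random schedule, as well as for a fixed
step size.

For update (\ref{first}) with a fixed step size, the factor $t+1$ in
(\ref{bound}) can be replaced by a constant. Between visits, $\theta_t(i)$ is
multiplied by $e^{-\gamma\phi_i}$ at each step. The term $W_s$ in (\ref{path})
may thus be given the weight $\exp(-\lambda\gamma(t-s)\min_i\phi_i)$, and these
weights have a bounded sum. In particular $\sup_t\E|\nu_t(i)-t\phi_i|<\infty$.

Assumptions~\ref{bins}--\ref{ratio} enter the proof of Theorem~\ref{main} only
through Lemma~\ref{drift}. They remain restrictive: Assumption~\ref{proposal}
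forces $\mu(\X)<\infty$ and excludes proposals that reach only neighboring bins.
The constant $\lambda$ is explicit, but it reflects worst-case bounds on $Q$ and
$R$ and is far too small to predict running times in examples such as that of
Section~\ref{toy}.

\end{document}
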